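\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{tw*}{Theorem}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lemma}[tw]{Lemma}
\newtheorem{pro}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[tw]{Remark}
\newtheorem{ex}[tw]{Example}

\newcommand{\Hilb}[1]{\operatorname{Hilb}_{#1}}
\newcommand{\Perm}{\operatorname{S}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HKR}{\operatorname{HKR}}
\newcommand{\pr}{\operatorname{pr}}
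\newcommand{\coh}{\operatorname{H}}
\newcommand{\KTh}{\operatorname{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Hdg}{\mathcal{H}}
\newcommand{\Zg}{\mathsf{Z}}

\title[The multiplicative K-theoretical McKay correspondence]{The Chern character and the tensor product in the McKay correspondence for symplectic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective symplectic resolution of a quotient singularity $V/G$. The McKay correspondence identifies the K-theory of $X$ with the group of virtual characters of $G$. We prove a closed formula for the Chern character of the class attached to a character, valid for all $G$ and all $X$. The problem of finding such a formula was posed by Etingof, Ginzburg and Kaledin. We deduce formulas, in terms of $G$ and $V$ alone, for the tensor product, the Adams operations and the Todd class of $X$. For the Hilbert scheme of points in the plane we obtain a cancellation-free formula for the structure constants and determine the integral K-theory ring.
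\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $V$ be a complex symplectic vector space of dimension $2n$, let $G\subset \operatorname{Sp}(V)$ be a finite group and let $X\to V/G$ be a projective symplectic resolution. The basic example is the Hilbert scheme $\Hilb{n}$ of $n$ points in the plane, for which $G$ is the permutation group $\Perm_n$. Further examples are quiver varieties, which resolve quotients by wreath products, and some exceptional fourfolds. According to the McKay correspondence, the topology of $X$ should be computable from the action of $G$ on $V$.

\medskip\noindent
Two general theorems of this kind have been known for more than twenty years. The first concerns K-theory. Bezrukavnikov and Kaledin \cite{BK} constructed a vector bundle $P$ on $X$, now called a Procesi bundle, whose isotypic components define an isomorphism of groups
$$\Theta\colon R(G)\to \KTh(X)\,.$$
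Here $R(G)$ is the group of virtual characters. For $\Hilb{n}$ this is due to \cite{BKR,Haiman}. The map $\Theta$ does not preserve products. The second theorem concerns cohomology. Ginzburg and Kaledin \cite{GK}, building on \cite{EG}, proved that the ring $\coh^*(X,\CC)$ is isomorphic to a graded version $\Zg(G)$ of the centre of the group algebra. For $\Hilb{n}$ this is due to \cite{LS,Vas}. These theorems leave two questions.
\begin{enumerate}[A)]
\item \label{introA} What is the map $R(G)\to \Zg(G)$ given by the Chern character?
\item \label{introB} What is the product $\odot$ on $R(G)$ given by the tensor product on $X$?
\end{enumerate}
Question \ref{introA} is the Chern character problem of \cite[Problem 17.11]{EG} and \cite[Problem 1.5]{GK}. See \cite{Zhao} for its role in the study of stability conditions.

\medskip\noindent
Both questions have been studied for the Hilbert scheme. Boissière determined the lowest order terms of the Chern character \cite{Bo1} and the operator of multiplication by the tautological bundle \cite{Bo2}. Koncki and Zielenkiewicz \cite{KZ} proved his conjecture on the Adams powers of this bundle, and expressed the structure constants of $\odot$ as Taylor coefficients of certain rational functions. These works use localisation to the fixed points of a torus and Macdonald polynomials. Neither tool is available for a general group.

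\medskip\noindent
We answer both questions for all $G$ and $X$. For $g\in G$ let $N_g$ be the image of $1-g$ and put
$$a(g)=\tfrac12\dim N_g\,,\qquad d(g)=\sqrt{\det(1-g\,|\,N_g)}>0\,.$$
The ring $\Zg(G)$ consists of the conjugation invariant sums $\sum z_g\,g$. They are multiplied as in the group algebra, except that a product $gh$ is discarded unless $a(gh)=a(g)+a(h)$. To a class function $\chi$ we attach
$$u_\chi=\sum_{g\in G}\frac{\chi(g)}{d(g)}\,g\in\Zg(G)\,,\qquad u=\sum_{g\in G}\frac{g}{d(g)}\in\Zg(G)\,.$$
The following is the first part of Theorem \ref{tw:main}.

\begin{tw*}
For every $X$ and every Procesi bundle on $X$ there is a unique isomorphism of graded rings $\Phi\colon\Zg(G)\to\coh^{2*}(X,\CC)$ such that
$$\ch\Theta(\chi)=\Phi\left(\frac{u_\chi}{u}\right)\qquad\text{for all }\chi\in R(G)\,.$$
\end{tw*}

\noindent
The isomorphism $\Phi$ is constructed in the proof. We do not compare it with the one obtained in \cite{EG,GK} by deformation theory, from which it may differ by a graded automorphism of $\Zg(G)$. The answer to question \ref{introB} does not involve $\Phi$. It reads
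$$u_{\chi\odot\chi'}=\frac{u_\chi\cdot u_{\chi'}}{u}\,.$$
In particular, the product $\odot$ depends neither on the resolution nor on the Procesi bundle. We also compute the Adams operations, the Todd class and the intersection form of $X$. When $\coh^*(X,\ZZ)$ has no torsion, we describe this ring in terms of characters. For the Hilbert scheme we show that the structure constants of $\odot$ have alternating signs (Theorem \ref{tw:constants}) and we prove a K-theoretical version of the theorem of Lehn and Sorger over the integers (Theorem \ref{tw:integral}).

\medskip\noindent
The proof does not use any classification of groups or resolutions. The tensor product is not preserved by the derived equivalence between $X$ and the algebra $\CC[V]\rtimes G$, but the action of Hochschild cohomology on Hochschild homology is. The symplectic form places the ring $\coh^*(X,\CC)$ inside Hochschild cohomology, while Chern characters live in Hochschild homology. Since the resolution is semismall, this subring can be recognised by the supports of its elements. To pass from the subring to Hochschild homology we multiply by powers of the Poisson bivector and contract with the volume form. On the side of the group this operation multiplies $g$ by $d(g)$. Our main tool is the theorem of Calaque, Rossi and Van den Bergh \cite{CRV}. Hochschild structures were used earlier to compare derived equivalent compact hyperkähler manifolds, see \cite{HN}.

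\medskip\noindent
Sections \ref{s:HH}--\ref{s:res} collect preliminary material. The main theorem is stated in Section \ref{s:McKay} and proved in Section \ref{s:proof}. Its consequences are drawn in Section \ref{s:mult}. Appendix \ref{s:appendix} recalls the proof of the standard form of Morita invariance that we need.

\section{Hochschild homology} \label{s:HH}
Let $X$ be a smooth quasiprojective complex variety. We write $\KTh(X)$ for its Grothendieck ring with integer coefficients and $\psi^k$ for the Adams operations. Let $\Delta\colon X\to X\times X$ be the diagonal. The Hochschild cohomology and homology of $X$ are
$$\HH^i(X)=\Ext^i_{X\times X}(\OO_\Delta,\OO_\Delta)\,,\qquad
\HH_i(X)=\coh^{-i}(X\times X,\OO_\Delta\otimes^L\OO_\Delta)\,.$$
The former is a graded commutative ring and the latter is a module over it. Polyvector fields and forms give another ring and another module:
$$\operatorname{HT}^i(X)=\bigoplus_{p+q=i}\coh^q(X,\Lambda^pT_X)\,,\qquad
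\operatorname{H\Omega}_i(X)=\bigoplus_{p-q=i}\coh^q(X,\Omega_X^p)\,.$$
The action is the contraction $\lrcorner$, with $v_1\wedge\dots\wedge v_p$ acting as $\iota_{v_1}\circ\dots\circ\iota_{v_p}$. The Koszul sign rule is used throughout. The Hochschild--Kostant--Rosenberg isomorphisms $\HKR$ identify the two pairs as vector spaces.

\begin{tw}[{\cite[Theorem 1.4]{CRV}}] \label{tw:CRV}
Consider the maps
$$I=\HKR\circ\,\iota_{\sqrt{\td(X)}}\colon\operatorname{HT}^*(X)\to\HH^*(X)\,,$$
$$J=\sqrt{\td(X)}\wedge\HKR\colon\HH_*(X)\to\operatorname{H\Omega}_*(X)\,.$$
The map $I$ is an isomorphism of graded rings, the map $J$ is bijective, and
$$J(I(\alpha)\cdot v)=\alpha\,\lrcorner\, J(v)\,.$$
\end{tw}
\noindent The variety is not assumed to be proper. Both maps commute with automorphisms of $X$, and $I$ is the identity on $\coh^0(X,\OO_X)$.

Let $F$ be a vector bundle on $X$. The evaluation $F^*\boxtimes F\to\OO_\Delta$ restricts to a morphism $F^*\otimes F\to L\Delta^*\OO_\Delta$. The image of the identity of $F$ is an element $[F]\in\HH_0(X)$.

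\begin{pro}[{\cite[Section 4]{Cal}}] \label{pro:ch}
The class $\HKR([F])$ is the Chern character $\ch^H(F)\in\bigoplus_p\coh^p(X,\Omega^p_X)$ in Hodge cohomology.
\end{pro}
\begin{rem}
The reference treats proper varieties. The general case follows by restriction from a smooth compactification. Conventions for $\ch^H$ differ by the sign $(-1)^p$ in degree $p$. This sign defines a ring automorphism, and its choice does not affect our arguments.
\end{rem}

\section{Combinatorics} \label{s:comb}
\subsection{The graded centre}
We fix a finite group $G\subset\operatorname{Sp}(V)$ with $\dim V=2n$. For $g\in G$ the decomposition $V=V^g\oplus N_g$ is orthogonal with respect to every $G$-invariant symplectic form. The integer $a(g)=\frac12\dim N_g$ is called the age of $g$. The eigenvalues of $g$ on $N_g$ come in pairs $\zeta,\bar\zeta$ with $\zeta\neq1$. Hence $\det(1-g\,|\,N_g)$ is positive. Its positive square root is $d(g)$. We have $d(1)=1$.

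\begin{lemma} \label{lem:age}
We have $a(gh)\le a(g)+a(h)$. Equality holds if and only if $N_g\cap N_h=0$, and then $N_{gh}=N_g\oplus N_h$.
\end{lemma}
\begin{proof}
The identity $1-gh=(1-g)h+(1-h)$ shows that $N_{gh}\subset N_g+N_h$. This proves the inequality and the necessity of the condition. Suppose that $N_g\cap N_h=0$. If $ghv=v$, then $hv-v=g^{-1}v-v$ lies in $N_g\cap N_h$. Thus $V^{gh}=V^g\cap V^h$, and we pass to orthogonal complements.
\end{proof}

\begin{df}
A factorisation $g=g_1\cdots g_r$ is \emph{minimal} if $a(g)=\sum a(g_i)$. Give the vector space $\CC G$ the grading by age, and the product in which $g\cdot h$ equals $gh$ if this factorisation is minimal and $0$ otherwise. The \emph{graded centre} $\Zg(G)=\bigoplus_p\Zg^p(G)$ is the subring of conjugation invariant elements.
\end{df}
\noindent The ring $\Zg(G)$ is commutative. It is the associated graded ring of the centre of the group algebra. The sums $K_C$ of the elements of the conjugacy classes $C$ form its basis. For $z\in\Zg(G)$ and $k\in\ZZ$ we write $z^{(k)}$ for the element obtained by multiplying the component of degree $p$ by $k^p$.

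The map $\chi\mapsto u_\chi$ from the introduction is a linear isomorphism from the space of class functions to $\Zg(G)$. The element $u$ has constant term $1$, so $u^{-1}$ and $\log u$ are defined.

\subsection{A determinant identity}
Let $\pi\in\Lambda^2V$ be a non-degenerate $G$-invariant bivector. Let $\omega$ be the corresponding symplectic form, so that $\pi=\sum e_i\wedge f_i$ for every symplectic basis of $(V,\omega)$. We do not require $\omega$ to be the original form on $V$. For $g\in G$ of age $p$ choose a symplectic basis of $(N_g,\omega)$ and put
$$\xi_g=e_1\wedge f_1\wedge\dots\wedge e_p\wedge f_p\in\Lambda^{2p}N_g\,.$$
This element does not depend on the basis. It satisfies
\begin{equation} \label{w:xi}
h(\xi_g)=\xi_{hgh^{-1}}\,,\qquad \xi_g\wedge\frac{\pi^{n-p}}{(n-p)!}=\frac{\pi^n}{n!}\,.
\end{equation}
It is known that the elements $\xi_g$ multiply like the elements of $G$ after a rescaling, cf. \cite{SA}. We need the value of the scaling factor.

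\begin{pro} \label{pro:det}
If $a(gh)=a(g)+a(h)$, then
$$d(g)\xi_g\wedge d(h)\xi_h=d(gh)\xi_{gh}\,.$$
Otherwise $\xi_g\wedge\xi_h=0$.
\end{pro}
\begin{proof}
The second claim follows from Lemma \ref{lem:age}. In the first case the addition map $s\colon N_g\oplus N_h\to N:=N_{gh}$ is an isomorphism. Therefore $\xi_g\wedge\xi_h=c\,\xi_{gh}$ for some $c\in\CC^*$. The number $c^2$ is the Gram determinant of $\omega$ in the basis of $N$ obtained by joining symplectic bases of $N_g$ and $N_h$.

Let $\pr=(\pr_g,\pr_h)\colon N\to N_g\oplus N_h$ be given by the orthogonal projections. Let $\omega_0$ be the direct sum of the forms on $N_g$ and $N_h$. We have $\omega(sv,sv')=\omega_0(v,\pr(sv'))$, so $c^2=\det(\pr\circ s)$. On the space $N$ we have
$$1-gh=(h^{-1}-g)h\,,\qquad h^{-1}-g=s\circ\big((1-g)\oplus(h^{-1}-1)\big)\circ\pr\,.$$
The element $h$ has determinant $1$ on $N_h$ and on $N$. Taking determinants we get $d(gh)^2=d(g)^2d(h)^2c^2$.

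It remains to see that $c>0$. The group $G$ lies in a maximal compact subgroup of $\operatorname{Sp}(V,\omega)$. Hence it commutes with a quaternionic structure $j$ such that every quaternionic subspace has a symplectic basis of the form $e_1,je_1,\dots,e_r,je_r$. Use such bases for $N_g$, $N_h$ and $N$. Then $c$ is the complex determinant of an invertible quaternionic matrix, so it is positive.
\end{proof}

\section{Symplectic resolutions} \label{s:res}
From now on $\rho\colon X\to V/G$ is a projective resolution such that the symplectic form extends from the free locus to a symplectic form $\sigma$ on $X$. We use the following facts.
\begin{enumerate}
\item The action of $\CC^*$ on $V$ by dilations lifts to $X$, see \cite[Section 1.1]{GK}. We give linear functions on $V$ weight $1$, so $\sigma$ has weight $2$. The part of weight $m$ of a representation $M$ of $\CC^*$ is denoted by $M_m$.
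\item The map $\rho$ is semismall \cite[Lemma 2.11]{Ka2}. That is, the locus in $V/G$ over which the fibres have dimension at least $p$ has codimension at least $2p$.
\item The Chern character $\KTh(X)\otimes\CC\to\coh^*(X,\CC)$ is an isomorphism, see \cite{Ka1} and \cite[Section 1.2]{GK}.
\end{enumerate}
Let $A=\CC[V]\rtimes G$ be the skew group algebra. It is graded by weight, with $A_0=\CC G$. Its centre is $\CC[V]^G=\coh^0(X,\OO_X)$.

\begin{df}
A \emph{Procesi bundle} is a $\CC^*$-equivariant vector bundle $P$ on $X$ together with an isomorphism of graded $\CC[V]^G$-algebras $\End(P)\simeq A$, such that $\Ext^i(P,P)=0$ for $i>0$, the bundle $P$ generates the derived category of $X$, and $P^G\simeq\OO_X$.
\end{df}

\begin{tw}[{\cite{BK}, see also \cite{Lo1} and \cite[Section 1.3]{Lo2}}]
Every resolution $X$ as above carries a Procesi bundle.
\end{tw}
\noindent A Procesi bundle is usually not unique, see \cite{Lo1}. We fix one.

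\section{McKay correspondence} \label{s:McKay}
\subsection{Additive correspondence}
The functor $\RHom(P,-)$ is an equivalence from the bounded derived category of $X$ to that of $G$-equivariant coherent sheaves on $V$. For a representation $W$ with character $\chi$ it sends the bundle $P_\chi=(P\otimes W)^G$ to $\OO_V\otimes W$. We obtain the isomorphism
$$\Theta\colon R(G)\to\KTh(X)\,,\qquad \Theta(\chi)=P_\chi\,,$$
and extend it linearly to all class functions. The equivalence also identifies the Hochschild structures of $X$ and $A$. The argument is recalled in Appendix \ref{s:appendix}.

\begin{pro} \label{pro:Morita}
There are $\CC^*$-equivariant isomorphisms
$$\HH^*(X)\simeq\HH^*(A)\,,\qquad \HH_*(X)\simeq\HH_*(A)$$
of graded $\CC[V]^G$-algebras and of graded modules over them. For an idempotent $e\in A$ the element $[eP]\in\HH_0(X)$ corresponds to the class of $e$ in $\HH_0(A)=A/[A,A]$.
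\end{pro}
\noindent We treat these isomorphisms as identifications. Put
$$\Hdg=\bigoplus_p\Hdg^p\,,\qquad \Hdg^p=\coh^p(X,\Omega_X^p)_0\,.$$

\begin{cor} \label{cor:Hodge}
\begin{enumerate}
\item We have $\coh^q(X,\Omega^p_X)=0$ for $q>p$.
\item For every character $\chi$ we have
$$J\left(\frac1{|G|}\sum_{g\in G}\chi(g)\,g\right)=\ch^H(P_\chi)\sqrt{\td(X)}\,.$$
\item There is an isomorphism of graded rings $\Hdg\simeq\coh^{2*}(X,\CC)$ which takes $\ch^H$ to $\ch$. The dimension of $\Hdg$ is the number of conjugacy classes of $G$.
\end{enumerate}
\end{cor}
\begin{proof}
The first point holds because $\HH_i(A)=0$ for $i<0$.

For the second point we may assume that $W$ is irreducible. Then $P_\chi\simeq eP$, where $e\in\CC G$ is an idempotent with $\CC Ge\simeq W^*$. The elements $e$ and $|G|^{-1}\sum\chi(g)g$ have the same trace in every representation, so they agree modulo commutators. Now apply Propositions \ref{pro:Morita} and \ref{pro:ch}.

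These idempotents form a basis of $\HH_0(A)_0=\CC G/[\CC G,\CC G]$, which $\HKR$ identifies with $\Hdg$. Hence $\ch^H\colon\KTh(X)\otimes\CC\to\Hdg$ is a ring isomorphism, and so is $\ch\circ(\ch^H)^{-1}$. The latter map is graded, because on both sides the part of degree $p$ corresponds to the eigenspace of $\psi^2$ with eigenvalue $2^p$.
\end{proof}
\noindent In what follows we identify $\Hdg$ with $\coh^{2*}(X,\CC)$. The two Todd classes agree, being the same polynomial in the components of the Chern character of $T_X$.

\subsection{The main result}
\begin{tw} \label{tw:main}
Let $X\to V/G$ be a projective symplectic resolution with a Procesi bundle $P$.
\begin{enumerate}
\item There is a unique isomorphism of graded rings $\Phi\colon\Zg(G)\to\coh^{2*}(X,\CC)$ such that for every class function $\chi$
$$\ch\Theta(\chi)=\Phi\left(u_\chi\cdot u^{-1}\right)\,.$$
\item Let $\theta=\sum_{a(g)=1}g/d(g)$ be the component of $u$ of degree one. Then
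$$\sqrt{\td(X)}=\Phi\left(u\cdot e^{-\theta}\right)\,.$$
\end{enumerate}
\end{tw}
\noindent The proof occupies Section \ref{s:proof}.

\begin{rem}
Let $\delta_C$ be the indicator function of the conjugacy class $C$ of an element $g$. The theorem says that
$$d(g)\cdot\ch\Theta(\delta_C)\cdot\sqrt{\td(X)}\cdot e^{\Phi(\theta)}=\Phi(K_C)\,.$$
Thus the twisted Mukai vector on the left is homogeneous of degree $2a(g)$, and these vectors multiply like the class sums. In particular $\Phi(K_C)=d(g)\ch_{a(g)}\Theta(\delta_C)$, which describes $\Phi$ directly in terms of $P$.
\end{rem}

\section{Comparison of the Hochschild structures} \label{s:proof}
\noindent The ring $\HH^*(A)$ is a module over $\CC[V]^G$, so each of its elements has a support in $V/G$.
\begin{df}
Let $\RR^p\subset\HH^{2p}(A)_{-2p}$ be the space of elements whose support has codimension at least $2p$. Put $\RR=\bigoplus_p\RR^p$.
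\end{df}
\noindent We compute $\RR$ twice, first from the group and then from the resolution. This gives the map $\Phi$. Afterwards we compute in two ways its action on a volume form.

\subsection{The skew group algebra}
We recall the standard description of $\HH^*(A)$ and $\HH_*(A)$, see \cite{Far}, \cite[Proposition 6.2]{GK} and \cite{SW}. Let $x_1,\dots,x_{2n}$ be a basis of $V^*$ and let $\partial_1,\dots,\partial_{2n}$ be the dual basis of $V$. Consider the tensor product of algebras $C^*=A\otimes\Lambda^*V$, with the Koszul differential
$$f\otimes\xi\mapsto\sum_i[x_i,f]\otimes\partial_i\wedge\xi\,.$$
A Hochschild $m$-cochain $\varphi$ of $A$ defines an element $r(\varphi)\in C^m=\operatorname{Hom}(\Lambda^mV^*,A)$ by
$$r(\varphi)(y_1\wedge\dots\wedge y_m)=\sum_{\tau\in\Perm_m}\operatorname{sgn}(\tau)\,\varphi(y_{\tau(1)},\dots,y_{\tau(m)})\,.$$
The map $r$ is a morphism of differential graded algebras. It induces a ring isomorphism $\HH^*(A)\simeq\coh^*(C^*)^G$. On the summand $\CC[V]g\otimes\Lambda^*V$ the differential is the multiplication by $\sum(x_i-g(x_i))\otimes\partial_i$. In an eigenbasis of $g$ this is the Koszul differential of the equations of $V^g$. Therefore
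\begin{equation} \label{w:HHA}
\HH^m(A)=\Big(\bigoplus_{g\in G}\CC[V^g]\,g\otimes\Lambda^{m-2a(g)}V^g\otimes\Lambda^{2a(g)}N_g\Big)^G\,.
\end{equation}
Similarly $\HH_m(A)=\big(\bigoplus_g\Omega^m(V^g)\big)_G$. For $m=2n$ only $g=1$ contributes. So the space $\HH_{2n}(A)_{2n}$ is one-dimensional, and it is spanned by the cycle
$$\operatorname{vol}=\sum_{\tau\in\Perm_{2n}}\operatorname{sgn}(\tau)\,1\otimes x_{\tau(1)}\otimes\dots\otimes x_{\tau(2n)}\,.$$
The module structure is the cap product. Up to a sign depending only on $n$, a $2n$-cocycle $\varphi$ acts by
\begin{equation} \label{w:cap}
\varphi\cdot\operatorname{vol}=r(\varphi)(x_1\wedge\dots\wedge x_{2n})\in A/[A,A]\,.
\end{equation}
The right hand side depends only on the cohomology class of $r(\varphi)$, since the coboundaries of $C^*$ take values in $[A,A]$.

\begin{pro} \label{pro:group}
Let $\pi\in(\Lambda^2V)^G\subset\HH^2(A)$ be non-degenerate.
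\begin{enumerate}
\item The space $\RR$ is a subring of $\HH^*(A)$. The formula
$$\eta\Big(\sum_g z_g\,g\Big)=\sum_g z_g\,d(g)\,g\otimes\xi_g$$
defines an isomorphism of graded rings $\eta\colon\Zg(G)\to\RR$.
\item We have $\HH^2(A)_{-2}=(\Lambda^2V)^G\oplus\RR^1$.
\item Let $v\in\HH_{2n}(A)_{2n}$ be non-zero. There is a constant $\kappa\neq0$ such that for all $p\le n$ and all $z=\sum z_g\,g\in\Zg^p(G)$
$$\eta(z)\cdot\frac{\pi^{n-p}}{(n-p)!}\cdot v=\kappa\sum_g z_g\,d(g)\,g\in\HH_0(A)\,.$$
\end{enumerate}
\end{pro}
\begin{proof}
The summand of \eqref{w:HHA} indexed by $g$ is a free $\CC[V^g]$-module. Hence the support of each of its non-zero elements has codimension exactly $2a(g)$. For $m=2p$ only elements with $a(g)\le p$ occur. Thus a class has support of codimension at least $2p$ if and only if all its components have $a(g)=p$. Such a class has weight $-2p$ if and only if its coefficients in $\CC[V^g]$ are constant. This shows that
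$$\RR^p=\Big(\bigoplus_{a(g)=p}\CC\, g\otimes\xi_g\Big)^G\,.$$
By the first formula in \eqref{w:xi} the map $\eta$ is bijective. It is multiplicative by Proposition \ref{pro:det}. The second point is the part of weight $-2$ of \eqref{w:HHA} for $m=2$.

By the second formula in \eqref{w:xi} we have in $C^{2n}$
$$\eta(z)\cdot\frac{\pi^{n-p}}{(n-p)!}=\Big(\sum_gz_g\,d(g)\,g\Big)\otimes\frac{\pi^n}{n!}\,.$$
The third point now follows from \eqref{w:cap}, because $v$ is a non-zero multiple of $\operatorname{vol}$.
\end{proof}

\subsection{The resolution}
The map $v\mapsto\iota_v\sigma$ extends to an isomorphism of sheaves of algebras $\Lambda^*T_X\to\Omega_X^*$, denoted $\alpha\mapsto\alpha^\flat$. It identifies $\Hdg$ with the subring
$$\mathcal T=\bigoplus_p\mathcal T^p\subset\operatorname{HT}^*(X)\,,\qquad \mathcal T^p=\coh^p(X,\Lambda^pT_X)_{-2p}\,.$$

\begin{pro} \label{pro:support}
The map $I$ restricts to an isomorphism of graded rings $\mathcal T\to\RR$.
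\end{pro}
\begin{proof}
The variety $V/G$ is affine, so $\coh^p(X,\Lambda^pT_X)$ is the module of sections of $R^p\rho_*\Lambda^pT_X$. This sheaf is supported on the locus over which the fibres have dimension at least $p$. That locus has codimension at least $2p$, as $\rho$ is semismall. The map $I$ is injective, preserves weights and is linear over $\CC[V]^G$. Thus it embeds $\mathcal T^p$ into $\RR^p$. By Corollary \ref{cor:Hodge} (3) and Proposition \ref{pro:group} (1), the dimensions of $\mathcal T$ and $\RR$ are both equal to the number of conjugacy classes.
\end{proof}

Let $\pi_X\in\coh^0(X,\Lambda^2T_X)_{-2}$ be the Poisson bivector. We choose its sign so that $\pi_X=\sum\partial_{y_i}\wedge\partial_{x_i}$ when $\sigma=\sum dx_i\wedge dy_i$. Then
\begin{equation} \label{w:pisigma}
\frac{\pi_X^{n-p}}{(n-p)!}\,\lrcorner\,\frac{\sigma^n}{n!}=\frac{\sigma^p}{p!}\,.
\end{equation}

\begin{lemma} \label{lem:contraction}
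For $p\le n$ and $\alpha\in\coh^p(X,\Lambda^pT_X)$ we have
$$\left(\alpha\wedge\frac{\pi_X^{n-p}}{(n-p)!}\right)\lrcorner\,\frac{\sigma^n}{n!}=\alpha^\flat\,.$$
\end{lemma}
\begin{proof}
By \eqref{w:pisigma} the left hand side is $\alpha\,\lrcorner\,\sigma^p/p!$. Consider the Lefschetz decomposition
$$\Lambda^pT_X=\operatorname{Prim}^p\oplus\;\pi_X\wedge\Lambda^{p-2}T_X\,.$$
The second summand is isomorphic to $\Omega_X^{p-2}$, so it has no cohomology in degree $p$ by Corollary \ref{cor:Hodge} (1). It is therefore enough to show that the bundle maps $\xi\mapsto\xi\,\lrcorner\,\sigma^p/p!$ and $\xi\mapsto\xi^\flat$ agree on $\operatorname{Prim}^p$. The fibres of $\operatorname{Prim}^p$ are spanned by the products $v_1\wedge\dots\wedge v_p$ of pairwise orthogonal vectors. For such vectors $\iota_{v_i}v_j^\flat=0$, and induction on $p$ gives
$$\iota_{v_1}\cdots\iota_{v_p}e^\sigma=v_1^\flat\wedge\dots\wedge v_p^\flat\wedge e^\sigma\,.$$
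The component of degree $p$ of this equality is the required statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tw:main}]
By Propositions \ref{pro:group} (2) and \ref{pro:support} there are $\pi\in(\Lambda^2V)^G$ and $b\in\mathcal T^1$ such that
$$\pi=I(\pi_X+b)\,.$$
The torsion elements for the action of $\CC[V]^G$ form an ideal of $\operatorname{HT}^*(X)$. This ideal contains $b$ and does not contain $\pi_X^n$. Hence $\pi^n\neq0$, so $\pi$ is non-degenerate. We apply Proposition \ref{pro:group} to this $\pi$ and to $v=J^{-1}(\sigma^n/n!)$. Define
$$\Phi(z)=\big(I^{-1}\eta(z)\big)^\flat\,.$$
This is an isomorphism of graded rings $\Zg(G)\to\Hdg$.

Let $z\in\Zg^p(G)$ and $\alpha=I^{-1}\eta(z)\in\mathcal T^p$. We have
\begin{align*}
\kappa\, J\Big(\sum_gz_g\,d(g)\,g\Big)
&=\left(\alpha\wedge\frac{(\pi_X+b)^{n-p}}{(n-p)!}\right)\lrcorner\,\frac{\sigma^n}{n!}\\
&=\sum_{j=0}^{n-p}\left(\alpha\wedge\frac{b^j}{j!}\wedge\frac{\pi_X^{n-p-j}}{(n-p-j)!}\right)\lrcorner\,\frac{\sigma^n}{n!}
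=\Phi(z)\cdot e^{b^\flat}\,.
\end{align*}
The first equality follows from Proposition \ref{pro:group} (3) and Theorem \ref{tw:CRV}. The last one follows from Lemma \ref{lem:contraction} applied to $\alpha\wedge b^j\in\mathcal T^{p+j}$, together with the vanishing of $\Hdg$ in degrees above $n$.

By linearity the two outer terms are equal for every $z\in\Zg(G)$. For $z=u_\chi$ the factors $d(g)$ cancel, and Corollary \ref{cor:Hodge} (2) gives
$$\kappa\,|G|\cdot\ch\Theta(\chi)\cdot\sqrt{\td(X)}=\Phi(u_\chi)\cdot e^{b^\flat}\,.$$
For the trivial character $\Theta(\chi)=\OO_X$. Comparing the constant terms we get $\kappa|G|=1$, and so
$$\sqrt{\td(X)}=\Phi(u)\cdot e^{b^\flat}\,.$$
The quotient of the last two equations is the formula in (1). It determines $\Phi$, because the elements $u_\chi u^{-1}$ span $\Zg(G)$. Finally $c_1(X)=0$, so the last equation gives $b^\flat=-\Phi(\theta)$ in degree one. This proves (2).
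\end{proof}

\section{Multiplicative structure} \label{s:mult}
\subsection{Arbitrary groups}
\begin{df}
For class functions $\chi,\chi'$ and $k\in\ZZ$ we put
$$\chi\odot\chi'=\Theta^{-1}\big(\Theta(\chi)\otimes\Theta(\chi')\big)\,,\qquad \Psi^k\chi=\Theta^{-1}\big(\psi^k\Theta(\chi)\big)\,.$$
\end{df}
\noindent Write $u^{-1}=\sum w(g)\,g$. The geometric series gives
$$w(g)=\sum_{r\ge0}\ \sum_{g=h_1\cdots h_r}\frac{(-1)^r}{d(h_1)\cdots d(h_r)}\,,$$
where the inner sum runs over the minimal factorisations with all $h_i\neq1$.

\begin{tw} \label{tw:product}
We have
$$u_{\chi\odot\chi'}=u_\chi\, u_{\chi'}\,u^{-1}\,,\qquad u_{\Psi^k\chi}=u\cdot\big(u_\chi\,u^{-1}\big)^{(k)}\,.$$
In particular
$$(\chi\odot\chi')(g)=d(g)\sum_{g=g_1g_2g_3}\frac{\chi(g_1)}{d(g_1)}\cdot\frac{\chi'(g_2)}{d(g_2)}\cdot w(g_3)\,,$$
where the sum runs over the minimal factorisations. The $\lambda$-ring structure induced on $R(G)$ by $\Theta$ depends neither on $X$ nor on $P$.
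\end{tw}
\begin{proof}
The Chern character is an injective ring homomorphism and satisfies $\ch_p\circ\,\psi^k=k^p\ch_p$. So the formulas follow from Theorem \ref{tw:main} (1). A $\lambda$-structure on a torsion-free ring is determined by its Adams operations.
\end{proof}

The characters also determine the integral lattice in cohomology.

\begin{cor} \label{cor:lattice}
Suppose that $\coh^*(X,\ZZ)$ is torsion-free. Then $\Phi$ identifies the ring $\coh^{2*}(X,\ZZ)$ with the graded subring of $\Zg(G)$ whose part of degree $p$ is
$$\Big\{\sum_{a(g)=p}\frac{\chi(g)}{d(g)}\,g\ \Big|\ \chi\in R(G),\ \chi(h)=0\text{ whenever }a(h)<p\Big\}\,.$$
\end{cor}
\begin{proof}
Topological K-theory, together with the comparison map from algebraic K-theory, is an invariant of the dg category of perfect complexes. See \cite{Blanc} for varieties and \cite{HLP} for quotient stacks. The comparison map in degree zero is bijective for $[V/G]$, as both groups are $R(G)$. Hence $\KTh(X)$ is the topological K-group of $X$. In the torsion-free case $\coh^{2p}(X,\ZZ)$ consists of the classes $\ch_p(F)$, where $F$ runs over the elements of this group with $\ch_i(F)=0$ for $i<p$, see \cite[Section 2.5]{AH}. The elements $u_\chi u^{-1}$ and $u_\chi$ have the same lowest order term, so the claim follows from Theorem \ref{tw:main} (1).
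\end{proof}
\begin{rem}
The hypothesis holds for $\Hilb{n}$, which has an affine paving. It also holds for quiver varieties \cite[Section 7]{Nak}, and hence for all projective symplectic resolutions of wreath product singularities \cite{BC}.
\end{rem}

\begin{cor}
Let $Y$ and $Y'$ be $n$-dimensional cycles in $\rho^{-1}(0)$, with cohomology classes $\Phi(z)$ and $\Phi(z')$. Their intersection number is
$$Y\cdot Y'=\frac{(-1)^n}{|G|}\sum_{g\in G}z_{g^{-1}}\,z'_g\,.$$
\end{cor}
\begin{proof}
We may assume that $Y$ and $Y'$ are subvarieties. The McKay equivalence takes $\OO_Y$ and $\OO_{Y'}$ to complexes with finite-dimensional cohomology. Let $\gamma$ and $\gamma'$ be their virtual characters. The Koszul resolution of the origin gives $\OO_Y=\Theta(\chi)$ with $\chi(g)=\gamma(g)\det(1-g\,|\,V)$. This determinant is $d(g)^2$ if $a(g)=n$ and zero otherwise. By Theorem \ref{tw:main} (1) we get $z=\sum_{a(g)=n}\gamma(g)d(g)\,g$, and similarly for $z'$. The same resolution gives
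$$\sum_i(-1)^i\dim\Ext^i(\OO_Y,\OO_{Y'})=\frac1{|G|}\sum_g\gamma(g^{-1})\gamma'(g)\det(1-g\,|\,V)\,.$$
By the Riemann--Roch theorem the left hand side is $(-1)^n\,Y\cdot Y'$.
\end{proof}

The element $u$ is defined for every finite subgroup of $\operatorname{Sp}(V)$. Thus Theorem \ref{tw:main} gives necessary conditions for the existence of a resolution.

\begin{cor} \label{cor:obstruction}
Suppose that $V/G$ has a projective symplectic resolution. Let $g\in G$ have age at least two. If $a(g)$ is odd or $g\notin[G,G]$, then the coefficient of $g$ in $\log u$ is zero.
\end{cor}
\begin{proof}
The bundle $T_X$ is self-dual, so $\log\td(X)$ has no components of odd complex degree. The first case follows from Theorem \ref{tw:main} (2). In the second case choose a homomorphism $\chi\colon G\to\CC^*$ with $\chi(g)\neq1$. Then $P_\chi$ is a line bundle, so $\log u_\chi-\log u$ is homogeneous of degree one. The map $h\mapsto\chi(h)h$ is an automorphism of $\Zg(G)$ taking $u$ to $u_\chi$. Hence the coefficient of $g$ in this difference is $\chi(g)-1$ times the coefficient in question.
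\end{proof}
\begin{ex}
Let $G$ be the dihedral group of order $2m$, with $m$ even, acting on two copies of its reflection representation. The rotation by $2\pi/m$ is not in $[G,G]$. It is a product of two reflections in $m$ ways, so its coefficient in $\log u$ is
$$\frac1{4\sin^2(\pi/m)}-\frac m8\,.$$
This vanishes only for $m=2$ and $m=4$. For $m=6$ we recover the fact that there is no symplectic resolution in type $G_2$, which is a part of \cite[Theorem 1.1]{GK}.
\end{ex}

\subsection{The Hilbert scheme}
Let $G=\Perm_n$, $V=(\CC^2)^n$ and $X=\Hilb{n}$. We take for $P$ the dual of Haiman's bundle \cite{Haiman}. Then $\Theta$ is the map studied in \cite{Bo2,KZ}. It sends the character of the permutation representation $\CC^n$ to the dual of the tautological bundle $B_n$.

For a partition $\lambda$ of $n$ let $l(\lambda)$ be its length and let $\operatorname{aut}(\lambda)$ be the product of the factorials of the multiplicities of its parts. A permutation $g$ of cycle type $\lambda$ has $a(g)=n-l(\lambda)$ and $d(g)=\prod\lambda_i$. We identify class functions with symmetric functions by the Frobenius map. The power sum $p_\lambda$ then equals $\operatorname{aut}(\lambda)\prod\lambda_i$ times the indicator function of the class $\lambda$. Therefore
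\begin{equation} \label{w:p}
u_{p_\lambda}=\operatorname{aut}(\lambda)\,K_\lambda\,.
\end{equation}

\begin{cor}
For $F\in\KTh(\Hilb{n})$ let $\mathcal E_F$ be the operator $f\mapsto\Theta^{-1}(\Theta(f)\otimes F)$. For $k\ge1$ let $D_k(p_\lambda)=k^{l(\lambda)}p_\lambda$. Then
$$\mathcal E_{\psi^kF}=D_k^{-1}\circ\mathcal E_F\circ D_k\,.$$
\end{cor}
\begin{proof}
The map $\chi\mapsto u_\chi$ turns $\mathcal E_F$ into the multiplication by $\Phi^{-1}(\ch F)$. By \eqref{w:p} it turns $k^nD_k^{-1}$ into the ring automorphism $z\mapsto z^{(k)}$.
\end{proof}
\begin{rem}
For $F=B_n$ the corollary converts the formula for $\mathcal E_{B_n}$ from \cite[Theorem 5.1]{Bo2} into \cite[Conjecture 8.1]{Bo2}, which is the main theorem of \cite{KZ}.
\end{rem}

To invert $u$ we use a result of Nica and Speicher. Let $\varphi(t)$ be a power series over a commutative $\QQ$-algebra, with invertible constant term. Put
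$$y_k(\varphi)=\frac1k\operatorname{Coeff}\big(t^{k-1};\varphi(t)^k\big)\,,\qquad
M(\varphi)=\sum_{\lambda\vdash n}\prod_{i}y_{\lambda_i}(\varphi)\cdot K_\lambda\,.$$
By Lagrange inversion, $y(t)=\sum_{k\ge1} y_k(\varphi)t^k$ is the compositional inverse of $t/\varphi(t)$.

\begin{pro}[{\cite{NS}}] \label{pro:NS}
We have $M(\varphi\varphi')=M(\varphi)\cdot M(\varphi')$ for any two such series $\varphi$ and $\varphi'$.
\end{pro}
\noindent In \cite{NS} this is stated for the convolution of multiplicative functions on non-crossing partitions, which index the minimal factorisations of a cycle into two factors \cite{Biane}. The normalisation $\varphi(0)=1$ used there is removed by $M(c\varphi)=c^nM(\varphi)$.

Define the structure constants by $p_\lambda\odot p_\nu=\sum_\mu c^\mu_{\lambda,\nu}\,p_\mu$. Let $S(m,k)$ denote the Stirling numbers of the second kind.

\begin{tw} \label{tw:constants}
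Let $g$ be a permutation of cycle type $\mu$. Then
$$c^\mu_{\lambda,\nu}=(-1)^{l(\lambda)+l(\nu)-l(\mu)-n}\,\frac{\operatorname{aut}(\lambda)\operatorname{aut}(\nu)}{\operatorname{aut}(\mu)}
\sum_{g=g_1g_2g_3}\ \prod_k\frac{(k-1)!\,S(2k-1,k)}{(2k-1)!}\,.$$
The sum runs over the minimal factorisations in which $g_1$ has type $\lambda$ and $g_2$ has type $\nu$. The product has one factor for each cycle of $g_3$, and $k$ is the length of that cycle.
\end{tw}
\begin{proof}
The inverse of $\sum t^k/k$ is $1-e^{-t}$, so $u=M\big(t/(1-e^{-t})\big)$. By Proposition \ref{pro:NS} we have $u^{-1}=M\big((1-e^{-t})/t\big)$. Hence $w(g_3)$ is the product over the cycles of $g_3$ of the numbers
$$\frac1k\operatorname{Coeff}\big(t^{2k-1};(1-e^{-t})^k\big)=(-1)^{k-1}\frac{(k-1)!\,S(2k-1,k)}{(2k-1)!}\,.$$
The total sign is $(-1)^{a(g_3)}$, and $a(g_3)=l(\lambda)+l(\nu)-l(\mu)-n$ by minimality. Now use Theorem \ref{tw:product} and \eqref{w:p}.
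\end{proof}
\begin{ex}
For $n=3$ we have $u^{-1}=1-\frac12K_{21}+\frac5{12}K_3$. This gives
$$p_{111}\odot p_{111}=6p_{111}-18p_{21}+15p_3=3s_3-3s_{21}+39s_{111}\,,$$
where $s_\lambda$ are the Schur functions. This is the class of $P\otimes P$.
\end{ex}

Lehn and Sorger \cite{LS} proved that $\coh^*(\Hilb{n},\ZZ)$ is isomorphic to the subring of $\Zg(\Perm_n)$ spanned over $\ZZ$ by the class sums. We finish with the same statement for K-theory.

\begin{tw} \label{tw:integral}
There is a ring isomorphism $\KTh(\Hilb{n})\simeq\coh^*(\Hilb{n},\ZZ)$ which takes the K-theoretical Chern classes $\gamma^i(B_n-n)$ to $c_i(B_n)$. Consequently
$$\KTh(\Hilb{n})\simeq\bigoplus_{\lambda\vdash n}\ZZ K_\lambda\subset\Zg(\Perm_n)\,.$$
\end{tw}
\begin{proof}
Let $x_1,\dots,x_n$ be the Chern roots of $B_n$. We first show that
\begin{equation} \label{w:mult}
\prod_i\varphi(x_i)=\Phi(M(\varphi))\,,
\end{equation}
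which is a form of a formula from \cite{BN}. Let $\chi(g)$ be the number of fixed points of $g$ and let $\epsilon^2=0$. The element $u+\epsilon u_\chi$ corresponds to the series $y(t)=-\log(1-t)+\epsilon t$, whose inverse is $(1-e^{-t})(1-\epsilon e^{-t})$. Thus $1+\epsilon u_\chi u^{-1}=M(1+\epsilon e^{-t})$. By Theorem \ref{tw:main} its image under $\Phi$ is $1+\epsilon\sum e^{-x_i}$. Separating the degrees we obtain \eqref{w:mult} for all the series $1+\epsilon t^k$. Both sides of \eqref{w:mult} are multiplicative in $\varphi$ and polynomial in finitely many of its coefficients. They have the same differential at $\varphi=1$, so they are equal.

Let $\mathcal I$ be the ideal of those symmetric power series in $n$ variables over $\QQ$ which vanish on the Chern roots. We claim that $\mathcal I$ is preserved by every substitution $x_i\mapsto f(x_i)$ with $f\in t+t^2\QQ[[t]]$. Evaluation on $\prod\varphi(x_i)$ identifies continuous functionals on symmetric power series with homogeneous polynomials of degree $n$ in the coefficients of $\varphi$. By \eqref{w:mult}, the annihilator of $\mathcal I$ is the span $U_n$ of the products $\prod y_{\lambda_i}(\varphi)$ with $\lambda\vdash n$. So it suffices to prove that $y_k(\varphi\circ f)\in U_k$ for all $k$. After the change of variable $s=f(t)$, the expression
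$$y_k(\varphi\circ f)=\frac1k\operatorname{Res}\ \varphi(f(t))^k\,t^{-k}\,dt$$
becomes a linear combination of the residues of $\varphi(s)^ks^{j-k}ds$ with $j\ge0$. Substituting $s=y(t)$, so that $s/\varphi(s)=t$, we get
$$\operatorname{Res}\ \varphi(s)^ks^{j-k}\,ds=\operatorname{Res}\ t^{-k}y(t)^j\,dy(t)=\frac k{j+1}\operatorname{Coeff}\big(t^k;y(t)^{j+1}\big)\in U_k\,.$$
This proves the claim.

The ring $\coh^*(\Hilb{n},\ZZ)$ is torsion-free and generated by the classes $c_i(B_n)$, see \cite{ES,LS}. As in the proof of Corollary \ref{cor:lattice}, it is the associated graded ring of $\KTh(\Hilb{n})$. Hence the classes $\gamma^i(B_n-n)$ generate $\KTh(\Hilb{n})$. Their Chern characters are the elementary symmetric functions of the elements $e^{x_i}-1$. Thus both rings are quotients of the ring of symmetric polynomials over $\ZZ$. A polynomial $Q$ vanishes in cohomology if and only if $Q\in\mathcal I$. It vanishes in K-theory if and only if $Q(e^{x_1}-1,\dots,e^{x_n}-1)\in\mathcal I$. The two conditions are equivalent by the claim, applied to $e^t-1$ and to $\log(1+t)$.
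\end{proof}

\appendix
\section{Morita invariance} \label{s:appendix}
\begin{proof}[Proof of Proposition \ref{pro:Morita}]
By the Künneth formula the bundle $E=P^*\boxtimes P$ on $X\times X$ has no higher self-extensions, and its endomorphism algebra is $A^e=A^{\mathrm{op}}\otimes A$. It generates the derived category of $X\times X$. Therefore $\RHom(E,-)$ is an equivalence with the derived category of $A^e$-modules. It takes $\OO_\Delta$ to $R\Gamma(X,P\otimes P^*)$, which is the diagonal bimodule $A$. We obtain an isomorphism of $\CC[V]^G$-algebras
$$\HH^*(X)\simeq\Ext^*_{A^e}(A,A)=\HH^*(A)\,.$$
For a perfect complex $F$ on $X\times X$ consider the natural map
$$R\Gamma(\OO_\Delta\otimes E)\otimes^L_{A^e}\RHom(E,F)\to R\Gamma(\OO_\Delta\otimes^LF)\,.$$
It is an isomorphism for $F=E$, and hence for every $F$. For $F=\OO_\Delta$ it gives $\HH_*(A)\simeq\HH_*(X)$. Naturality in $F$ shows that this isomorphism respects the module structures. It sends the class of $f\in A=\Gamma(X,\Delta^*E)$ to the image of $f$ under the morphism $\Delta^*E\to L\Delta^*\OO_\Delta$ induced by the evaluation. For an idempotent $e$ this image is $[eP]$ by definition. All the maps are $\CC^*$-equivariant, because $P$ is an equivariant bundle.
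\end{proof}

\begin{thebibliography}{BKR01}
\bibitem[AH61]{AH} M.~Atiyah, F.~Hirzebruch, \emph{Vector bundles and homogeneous spaces}, Proc. Sympos. Pure Math. 3 (1961).
\bibitem[BC20]{BC} G.~Bellamy, A.~Craw, \emph{Birational geometry of symplectic quotient singularities}, Invent. Math. 222 (2020).
\bibitem[BK04]{BK} R.~Bezrukavnikov, D.~Kaledin, \emph{McKay equivalence for symplectic resolutions of quotient singularities}, Proc. Steklov Inst. Math. 246 (2004).
\bibitem[Bia97]{Biane} P.~Biane, \emph{Some properties of crossings and partitions}, Discrete Math. 175 (1997).
\bibitem[Bla16]{Blanc} A.~Blanc, \emph{Topological K-theory of complex noncommutative spaces}, Compos. Math. 152 (2016).
\bibitem[Boi06a]{Bo1} S.~Boissière, \emph{On the McKay correspondences for the Hilbert scheme of points on the affine plane}, Math. Ann. 334 (2006).
\bibitem[Boi06b]{Bo2} S.~Boissière, \emph{Towards the multiplicative behavior of the K-theoretical McKay correspondence}, Math. Z. 252 (2006).
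\bibitem[BN07]{BN} S.~Boissière, M.~Nieper-Wißkirchen, \emph{Universal formulas for characteristic classes on the Hilbert schemes of points on surfaces}, J. Algebra 315 (2007).
\bibitem[BKR01]{BKR} T.~Bridgeland, A.~King, M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).
\bibitem[CRV12]{CRV} D.~Calaque, C.~Rossi, M.~Van den Bergh, \emph{C\u{a}ld\u{a}raru's conjecture and Tsygan's formality}, Ann. of Math. 176 (2012).
\bibitem[C\u{a}l05]{Cal} A.~C\u{a}ld\u{a}raru, \emph{The Mukai pairing II: the Hochschild--Kostant--Rosenberg isomorphism}, Adv. Math. 194 (2005).
\bibitem[ES93]{ES} G.~Ellingsrud, S.~A.~Strømme, \emph{Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$}, J. Reine Angew. Math. 441 (1993).
\bibitem[EG02]{EG} P.~Etingof, V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002).
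\bibitem[Far05]{Far} M.~Farinati, \emph{Hochschild duality, localization, and smash products}, J. Algebra 284 (2005).
\bibitem[GK04]{GK} V.~Ginzburg, D.~Kaledin, \emph{Poisson deformations of symplectic quotient singularities}, Adv. Math. 186 (2004).
\bibitem[Hai01]{Haiman} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).
\bibitem[HLP20]{HLP} D.~Halpern-Leistner, D.~Pomerleano, \emph{Equivariant Hodge theory and noncommutative geometry}, Geom. Topol. 24 (2020).
\bibitem[HN11]{HN} D.~Huybrechts, M.~Nieper-Wißkirchen, \emph{Remarks on derived equivalences of Ricci-flat manifolds}, Math. Z. 267 (2011).
\bibitem[Kal02]{Ka1} D.~Kaledin, \emph{McKay correspondence for symplectic quotient singularities}, Invent. Math. 148 (2002).
\bibitem[Kal06]{Ka2} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).
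\bibitem[KZ24]{KZ} J.~Koncki, M.~Zielenkiewicz, \emph{The multiplicative structure of the K-theoretical McKay correspondence for the Hilbert scheme of points in the complex plane}, arXiv:2407.14293.
\bibitem[LS01]{LS} M.~Lehn, C.~Sorger, \emph{Symmetric groups and the cup product on the cohomology of Hilbert schemes}, Duke Math. J. 110 (2001).
\bibitem[Los14]{Lo1} I.~Losev, \emph{On Procesi bundles}, Math. Ann. 359 (2014).
\bibitem[Los15]{Lo2} I.~Losev, \emph{Procesi bundles and symplectic reflection algebras}, arXiv:1501.00643.
\bibitem[Nak01]{Nak} H.~Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001).
\bibitem[NS97]{NS} A.~Nica, R.~Speicher, \emph{A ``Fourier transform'' for multiplicative functions on non-crossing partitions}, J. Algebraic Combin. 6 (1997).
\bibitem[SW11]{SW} A.~Shepler, S.~Witherspoon, \emph{Finite groups acting linearly: Hochschild cohomology and the cup product}, Adv. Math. 226 (2011).
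\bibitem[SA02]{SA} M.~Suárez-Álvarez, \emph{Algebra structure on the Hochschild cohomology of the ring of invariants of a Weyl algebra under a finite group}, J. Algebra 248 (2002).
\bibitem[Vas01]{Vas} E.~Vasserot, \emph{Sur l'anneau de cohomologie du schéma de Hilbert de $\CC^2$}, C. R. Acad. Sci. Paris 332 (2001).
\bibitem[Zha14]{Zhao} G.~Zhao, \emph{Real variations of stability conditions for noncommutative symplectic resolutions}, arXiv:1405.1898.
\end{thebibliography}

\end{document}
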